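# A short proof that decreasing diagrams are complete for confluence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Ivanov and van Raamsdonk recently proved that every confluent abstract rewriting system has a decreasing labelling with three labels. Their proof uses two nested transfinite constructions, the second of which is needed for singular cardinals. We give a short, self-contained proof that treats all uncountable cofinalities at once. We define a relation with the diamond property on the finite subsets of a cardinal, and copy it into the given system by one greedy recursion.

## 1. Introduction

An *abstract rewriting system* is a set $A$ of *points* with a binary relation $\to$, whose pairs are called *steps*. We write $\to^*$ for the reflexive transitive closure and $\to^=$ for the reflexive closure. If $a\to^*b$, then $a$ *reaches* $b$, and $b$ is a *reduct* of $a$. The system is *confluent* if any two reducts of a point have a common reduct.

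Suppose that each step is labelled by a natural number. Write $\to_i$ for the steps with label $i$, and $\to_{<i}$ for those with a smaller label. The labelling is *decreasing* if for every *peak* $b\leftarrow_i a\to_j c$ there is a point $d$ with

$$
b\;\to_{<i}^*\cdot\to_j^=\cdot\to_{<\max(i,j)}^*\;d
\qquad\text{and}\qquad
c\;\to_{<j}^*\cdot\to_i^=\cdot\to_{<\max(i,j)}^*\;d .
$$

**Theorem** (Endrullis, Ivanov and van Raamsdonk [1]). *Every confluent abstract rewriting system, of any cardinality, has a decreasing labelling with the labels $0<1<2$.*

### Previous results

Van Oostrom [5] proved that a decreasing labelling, over any well-founded order, implies confluence. He proved the converse for countable systems, where Klop's cofinal reductions [4] are available. His question whether the converse always holds became Problem 56 of the RTA list of open problems.

Endrullis, Klop and Overbeek [2] showed that two labels suffice for countable systems. Ivanov [3] showed that three labels suffice up to cardinality $\aleph_1$, and that two do not. Thus the number three in the Theorem is optimal.

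The general case was proved and machine-checked in [1], and I know of no other proof. After the case of countable cofinality, that proof divides in two.

- For "almost regular" systems it builds *fans*, by a nested transfinite induction with five invariants.
- For the remaining systems, whose cofinality is singular, it builds *double fans* and interleaves them with a *join closure* indexed by binary trees. This construction tracks which points are still "alive" and maintains eight invariants.

### What is new

The contribution of this paper is a simpler proof. In [1], the pattern of joins is determined during the construction and depends on the trap degrees of the points chosen. Here the whole pattern is fixed in advance. It is the relation

$$X\Rightarrow Y\iff X\subseteq Y\subseteq\theta(X)$$

on finite sets of ordinals, where $\theta(X)$ is a cardinal that grows with $X$. This *template* depends only on the cofinality of the system. Its peaks close by taking unions (Lemma 3), and it is copied into the system by one recursion that adds finitely many points at each stage (Lemma 4).

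These two lemmas replace both constructions of [1]. The proof needs no distinction between regular and singular cofinality, no inner induction, no join closure and no record of live points.

The supporting ideas come from earlier work.

- Lemma 1 combines the labelling arguments of [1, Lemmas 3.2 and 4.6], which build on [2, 3].
- Escapes are due to Ivanov [3]. Lemma 2 is a form of [1, Lemma 4.1], proved by a condensed version of the same closure argument.
- Prolonging escapes to a common reduct, and covering a singular cardinal by two levels of branching, are ideas from [1].
- Indexing a cofinal part of a directed set by finite sets is a classical device, going back to Tukey [6].

Everything we use is proved below in ZFC, apart from elementary facts about cardinals.

## 2. Reductions

A system is *directed* if any two points have a common reduct. Then any finitely many points have one. In a confluent system, two points connected by a zigzag of steps have a common reduct, by induction on the length of the zigzag. So every connected component is directed. Since a peak lies in one component, we may label the components separately.

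**From now on, $(A,\to)$ is nonempty and directed.** A set $B\subseteq A$ is *cofinal* if every point reaches a point of $B$. Let $\kappa$ be the least cardinality of a cofinal set; we call it the *cofinality* of the system.

Suppose that $U\subseteq W\subseteq A$ and that every point of $W$ reaches $U$ by a path inside $W$. To *route $W$ to $U$* means to choose, for each $x\in W\setminus U$, the first step of a shortest such path from $x$, and to label this step $0$. Each chosen step lowers the distance to $U$ inside $W$. So the chosen steps lead every point of $W$ to $U$.

**Lemma 1.** *Let $B$ be cofinal. Suppose that some of the steps between points of $B$ are labelled $0$ or $1$, so that:*

*(a) the source of a $0$-step is the source of no other labelled step;*

*(b) if $b\leftarrow_1a\to_1c$, then $b$ and $c$ reach a common point by paths of the form $\to_0^*\cdot\to_1^=\cdot\to_0^*$;*

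*(c) any two points of $B$ reach a common point by labelled steps.*

*Then the labelling extends to a decreasing labelling of $(A,\to)$ with labels $0,1,2$.*

*Proof.* Route $A$ to $B$. This preserves (a) and (b), and makes (c) true for any two points of $A$. Give all remaining steps the label $2$.

A peak that contains a $2$-step is closed by (c), using only labels below $2$. A peak that contains a $0$-step and no $2$-step has equal ends by (a), so empty paths close it. A peak of two $1$-steps is closed by (b). ∎

**The case $\kappa\le\aleph_0$.** This is the classical argument [2, 4]. List a cofinal set as $c_0,c_1,\dots$, allowing repetitions. Put $z_0=c_0$, and let $z_{n+1}$ be a common reduct of $z_n$ and $c_{n+1}$. Concatenating paths $z_0\to^*z_1\to^*\cdots$ gives a path whose points form a cofinal set.

If this path is finite, or visits some point infinitely often, then a single point is cofinal. Apply Lemma 1 to that singleton, with no labelled steps.

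Otherwise, put $b_0=z_0$ and let $b_{n+1}$ be the point following the last occurrence of $b_n$ on the path. These last occurrences have strictly increasing positions, so the $b_n$ are distinct and form a cofinal set $B$. Label each step $b_n\to b_{n+1}$ with $0$ and apply Lemma 1.

**In Sections 3–5, $\kappa$ is uncountable.**

## 3. Free points

An *escape* of a point $x$ from a set $S\subseteq A$ is a path $x\to x_1\to\dots\to x_n$, with $n\ge1$, such that $x_1,\dots,x_n\notin S$ and $x_n$ reaches no point of $S$. The point $x$ itself may lie in $S$. An escape from $S$ is also an escape from every subset of $S$, and it remains an escape when it is prolonged by further steps.

For a cardinal $\theta$, call a point *$\theta$-free* if it has an escape from every set of size less than $\theta$.

**Lemma 2.** *If $\theta\le\kappa$ is regular and uncountable, then every point has a $\theta$-free reduct.*

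*Proof.* Suppose that $a$ has none. For each reduct $x$ of $a$, choose a set $T_x$ of size less than $\theta$ from which $x$ has no escape. For all other $x$, put $T_x=\emptyset$. Define

$$S_0=\{a\},\qquad S_{n+1}=S_n\cup\bigcup_{x\in S_n}T_x,\qquad S=\bigcup_{n<\omega}S_n .$$

Since $\theta$ is regular and uncountable, $|S|<\theta\le\kappa$. So some point $z$ reaches no point of $S$. Replacing $z$ by a common reduct of $a$ and $z$, we may assume that there is a path from $a$ to $z$.

This path starts in $S$ and ends outside $S$. Let $x$ be its last point in $S$. The rest of the path is an escape of $x$ from $S$, and hence from $T_x\subseteq S$. This contradicts the choice of $T_x$. ∎

## 4. The template

This section concerns only the cardinal $\kappa$. As usual, each ordinal, and hence each cardinal, is the set of all smaller ordinals.

Put $\lambda=\max(\aleph_1,\operatorname{cf}\kappa)$. This is a regular uncountable cardinal with $\operatorname{cf}\kappa\le\lambda\le\kappa$. So there is a function $f:\kappa\to\kappa$ whose values on $\lambda$ are unbounded in $\kappa$. Replacing $f(\xi)$ by $\max(\xi,f(\xi))$, we may assume that $f(\xi)\ge\xi$ for all $\xi$.

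The letters $X,Y,Z$ denote finite subsets of $\kappa$. Define

$$
\theta(X)=\max\bigl(\{\lambda\}\cup\{\,|f(\xi)|^+:\xi\in X\,\}\bigr),
\qquad
X\Rightarrow Y\iff X\subseteq Y\subseteq\theta(X),
$$

where $\mu^+$ denotes the successor cardinal of $\mu$.

Each $\theta(X)$ is either $\lambda$ or a larger successor cardinal, so it is regular and uncountable. It is at most $\kappa$, because $|f(\xi)|<\kappa$. For $\xi\in X$ we have $\xi\le f(\xi)<\theta(X)$. Hence $X\subseteq\theta(X)$, and so $X\Rightarrow X$.

Two examples may help. If $\kappa$ is regular, then $\theta$ is constantly $\kappa$ and $\Rightarrow$ is inclusion. If $\kappa=\aleph_\omega$, we can take $f(n)=\omega_n$ for $n<\omega$. Adding the number $n$ to a set then allows ordinals below $\omega_{n+1}$ to be added in the next step.

**Lemma 3.**

*(T1) If $X\Rightarrow Y$ and $X\Rightarrow Z$, then $Y\Rightarrow Y\cup Z$ and $Z\Rightarrow Y\cup Z$.*

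*(T2) For all $X$ and $Y$ there is a $Z$ with $X\Rightarrow\cdot\Rightarrow Z$ and $Y\Rightarrow\cdot\Rightarrow Z$.*

*(T3) There is a well-order $\prec$ of the finite subsets of $\kappa$ such that, whenever $X\Rightarrow Y$, we have $X\preceq Y$ and $|\{Z:Z\prec Y\}|<\theta(X)$.*

*Proof.* (T1) The function $\theta$ is monotone under inclusion, so $Y\cup Z\subseteq\theta(X)\subseteq\theta(Y)\cap\theta(Z)$.

(T2) Choose $\xi<\lambda$ with $f(\xi)\ge\sup(X\cup Y)$, and put $Z=X\cup Y\cup\{\xi\}$. Then $X\Rightarrow X\cup\{\xi\}$, because $\xi<\lambda\le\theta(X)$. Also $X\cup\{\xi\}\Rightarrow Z$, because every element of $Z$ is at most $f(\xi)$, and $f(\xi)<\theta(X\cup\{\xi\})$. The same argument applies to $Y$.

(T3) Order the finite sets first by their supremum (with $\sup\emptyset=0$), then by their size, and break ties by any fixed well-order. This is a well-order that extends inclusion. Every $Z\prec Y$ is a finite subset of the ordinal $(\sup Y)+1$, so there are at most $\max(\aleph_0,|\sup Y|)$ such sets. If $X\Rightarrow Y$, this number is less than $\theta(X)$, because $\theta(X)$ is an uncountable cardinal and $\sup Y<\theta(X)$. ∎

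## 5. Copying the template into the system

We represent each $X$ by a $\theta(X)$-free point. By (T3), all the paths that must leave this point can be chosen while fewer than $\theta(X)$ points are in use.

Fix a cofinal set $\{c_\xi:\xi<\kappa\}$.

**Lemma 4.** *There are pairwise disjoint finite sets $V_Y\subseteq A$ and points $h_Y\in V_Y$, one for each finite $Y\subseteq\kappa$, such that:*

*(1) $h_Y$ is $\theta(Y)$-free, and is a reduct of $c_\xi$ for every $\xi\in Y$;*

*(2) every point of $V_Y$ reaches $h_Y$ by a path inside $V_Y$;*

*(3) if $X\Rightarrow Y$ and $X\ne Y$, then there is a step from $h_X$ into $V_Y$.*

*Proof.* We use recursion along $\prec$. At stage $Y$, let $S=\bigcup_{Z\prec Y}V_Z$. The sets $V_Z$ are finite, so (T3) gives

$$|S|<\theta(X)\quad\text{whenever }X\Rightarrow Y .$$

Taking $X=Y$ shows that $|S|<\kappa$. So some point $z$ reaches no point of $S$.

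For each $X\ne Y$ with $X\Rightarrow Y$, the point $h_X$ is already defined and is $\theta(X)$-free. Choose an escape $\pi_X$ of $h_X$ from $S$. There are only finitely many such $X$, since they are subsets of $Y$.

By directedness and Lemma 2, there is a $\theta(Y)$-free common reduct $h_Y$ of the point $z$, the end points of the paths $\pi_X$, and the points $c_\xi$ with $\xi\in Y$. Prolong each $\pi_X$ to end at $h_Y$. Let $V_Y$ consist of $h_Y$ and all points of the prolonged paths other than their starting points.

Then $V_Y$ is finite and (1)–(3) hold. The prolonged paths are still escapes from $S$, and $h_Y\notin S$ because $z$ reaches $h_Y$. So $V_Y$ is disjoint from $S$. ∎

**Proof of the Theorem.** Let $B=\bigcup_YV_Y$. This set is cofinal, since $c_\xi$ reaches $h_{\{\xi\}}$. We label steps in $B$ as follows.

- Route each $V_Y$ to $\{h_Y\}$, which is possible by (2). This gives the $0$-steps.
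- Whenever $X\Rightarrow Y$ and $X\neq Y$, give the label $1$ to the steps from $h_X$ into $V_Y$.

Then

$$
x\in V_X\ \text{ and }\ X\Rightarrow Y\qquad\text{imply}\qquad x\to_0^*\cdot\to_1^=\cdot\to_0^*h_Y. \tag{$*$}
$$

Indeed, $0$-steps lead from $x$ to $h_X$. If $X\ne Y$, then (3) provides a $1$-step into $V_Y$, and $0$-steps lead on to $h_Y$.

It remains to check the hypotheses of Lemma 1.

(a) The sets $V_Y$ are disjoint. So each point is the source of at most one $0$-step, and the points $h_Y$ are sources of none. Every $1$-step starts at some $h_Y$.

(b) Let $b\leftarrow_1a\to_1c$. Then $a=h_X$ for a unique $X$, and $b\in V_Y$ and $c\in V_Z$ with $X\Rightarrow Y$ and $X\Rightarrow Z$. By (T1) and $(*)$, both $b$ and $c$ reach $h_{Y\cup Z}$ by paths of the required form.

(c) Let $x\in V_X$ and $y\in V_Y$, and take $Z$ as in (T2). Applying $(*)$ twice on each side, both $x$ and $y$ reach $h_Z$ by labelled steps.

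Lemma 1 now gives a decreasing labelling with the labels $0,1,2$. ∎

## 6. Almost deterministic subsystems

This section is not needed for the Theorem. It shows that the same proof gives the structural results of [1], together with a sharp bound for joining arbitrary pairs.

A *subsystem* is a set of points with some of the steps between them. Call one of its steps *branching* if its source has more than one successor in the subsystem. Call two points *$k$-joinable* if they reach a common point by paths in the subsystem with at most $k$ branching steps each.

**Corollary.** *Every nonempty directed system has a cofinal subsystem in which the two ends of every peak are $1$-joinable and any two points are $2$-joinable. If $\kappa$ is countable or regular, or if the $\kappa$-free points are cofinal, the subsystem can be chosen so that any two points are $1$-joinable.*

*Proof.* Take $B$ with its $0$-steps and $1$-steps. For countable $\kappa$ it is directed and has no branching steps. For uncountable $\kappa$, only $1$-steps can be branching, by (a). So the proofs of (b) and (c) give the first claim.

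Now let $\kappa$ be uncountable and let the $\kappa$-free points be cofinal. By Lemma 2, this includes the case of regular $\kappa$. Run the construction with $\theta(X)=\kappa$ for all $X$, so that $\Rightarrow$ is inclusion. The proof of (T3) still applies, and the hypothesis replaces Lemma 2 in the proof of Lemma 4. By $(*)$, any point of $V_X$ and any point of $V_Y$ are $1$-joinable at $h_{X\cup Y}$. ∎

The two statements about $1$-joinability give the locally and globally almost deterministic subsystems of [1, Theorems 4.7 and 6.1].

In general, "$2$-joinable" cannot be improved to "$1$-joinable". Consider the directed system of [1, Example 5.1]. Its points are the pairs $(n,X)$ with $n<\omega$ and $X\subseteq\omega_n$ finite. A step either adds a new element of $\omega_n$ to $X$ or increases $n$ by one. Thus $(n,X)$ has $\aleph_n$ successors.

No set $R$ of size less than $\aleph_\omega$ is cofinal in this system. To see this, choose $n$ with $|R|<\aleph_n$, and choose $\xi<\omega_n$ that occurs in no second component of a point of $R$. Then $(n,\{\xi\})$ does not reach $R$.

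Now fix a point $a$ of any cofinal subsystem. Let $R$ be the set of points that $a$ reaches in the subsystem with at most one branching step. The non-branching steps from any point trace a single path, so they reach countably many points, at most one of which has several successors in the subsystem. Hence $|R|\le\aleph_n$ for some $n$. Therefore some point does not reach $R$. That point has a reduct $b$ in the subsystem, and $a$ and $b$ are not $1$-joinable.
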